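# A short proof of Yoon's lower bound for the action dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoon proved that $\operatorname{pobdim}G\le\operatorname{updim}G\le\operatorname{actdim}G$ for every finitely generated group $G$. We prove both inequalities from textbook facts. The topological step is one exact sequence in mod 2 homology, applied twice. It needs neither classifying spaces nor the homotopy type of a configuration space. The invariant proper metric needed for the second inequality is given by a single formula.

## 1. Introduction

**Theorem** (Yoon [Y, Main Theorem]). *For every finitely generated group $G$,*
$$\operatorname{pobdim}G\ \le\ \operatorname{updim}G\ \le\ \operatorname{actdim}G .$$

The definitions are recalled in §2. Manifolds are topological, and actions need not be free or cocompact.

### The known proof

Yoon's theorem extends work of Bestvina, Kapovich and Kleiner [BKK]. Its printed proof is brief because it rests on four other steps.

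1. The space of unordered pairs of distinct points in a contractible $n$-manifold is homotopy equivalent to $\mathbb{RP}^{n-1}$ [BKK, Lemma 6]. For $n\le2$, the proof uses the classification of contractible manifolds. For $n>2$, it uses simple connectivity of the ordered configuration space, the Hurewicz and Whitehead theorems, and the CW homotopy type of topological manifolds.
2. All equivariant maps from an essential $m$-cycle to $S^m$ have odd degree [Y, Proposition 2.4]. The proof uses classifying maps and the cohomology of $\mathbb{RP}^\infty$.
3. A coarse map can be replaced by a continuous one. This step is omitted in [Y], where Lemma 5.3 is applied to a map that factors through the discrete group. It is supplied by the induction over skeleta in [BKK, proof of Theorem 15].
4. A properly discontinuous action preserves a proper metric. This is used without proof in [BKK]. Abels, Manoussos and Noskov [AMN] prove it, for all proper actions, in five steps that include their "measuring stick" and "bridge" constructions. Kapovich [K, Theorem 25] derives it from a geodesic metrization theorem for the orbit space.

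The later account in [DLS] also uses (1). Banerjee [B] obtains related bounds, for uniformly acyclic manifolds and cocompact actions, by developing equivariant coarse cohomology and a coarse Gysin sequence.

### What is new

The theorem and the underlying van Kampen obstruction are unchanged. The contribution is a complete proof with fewer and lighter inputs.

* **Steps (1) and (2) are removed.** It suffices to know that one homology group of the configuration space vanishes. The transfer sequence proves this vanishing and also turns it into the required contradiction (Lemma 1). Low dimensions need no classification theorem.
* **Step (4) becomes a formula.** In [AMN, §6], a metric on the one-point compactification is made invariant by taking the supremum of its translates. The result is not proper, and their three remaining steps repair this. We add a slowly growing function *before* taking the supremum, so no repair is needed (Lemma 3).

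Step (3) is kept. We carry it out in full, on a finite cycle only.

Lemma 1 is a coincidence theorem of classical type; compare [CF, §33] and [CL]. The transfer technique goes back to Smith and Yang [Ya]; see also [H, §2.B] and [NKHU]. I claim no novelty for that technique. Yoon's computations of $\operatorname{pobdim}$ in examples are independent of the theorem and are not treated here.

Beyond basic point-set topology and singular homology, we use two textbook facts:

* the homology of a $k$-manifold vanishes above degree $k$ [H, Theorem 3.26 and Proposition 3.29];
* a fibre bundle over a contractible manifold is trivial [S, §11].

## 2. Definitions

Homology has coefficients in $\mathbb Z/2$. Manifolds are Hausdorff and second countable, and may have boundary. Metrics induce the given topology, and $B(x,t)$ denotes a closed ball. A metric is *proper* if its closed balls are compact. The group $G$ carries a left-invariant word metric.

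**Maps.** A proper map $h$ of metric spaces is *uniformly proper* if for every $R$ there is an $r$ such that
$$d(x,y)\ge r\ \Longrightarrow\ d(h(x),h(y))>R. \tag{U}$$

For $L>0$, call a function into a metric space *$L$-continuous* if every point has a neighbourhood whose image has diameter at most $L$ (compare [DS]). By convention, uniformly proper maps are taken to be either continuous or coarsely Lipschitz. Either way they are $L$-continuous for some $L$, so our proof covers both conventions.

**Action dimension.** An action is *properly discontinuous* if, for each compact set $K$, only finitely many $g$ satisfy $gK\cap K\neq\emptyset$. The number $\operatorname{actdim}G$ is the least dimension of a contractible manifold on which $G$ acts properly discontinuously.

**Uniformly proper dimension.** A *contractibility function* for a subset $A$ of a metric space $W$ is a function $\rho$, with $\rho(t)\ge t$, such that the inclusion $B(x,t)\subset B(x,\rho(t))$ of balls of $W$ is null-homotopic for all $x\in A$ and $t>0$.

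The number $\operatorname{updim}G$ is the least dimension of a contractible manifold $W$ that has a proper metric and a Lipschitz, uniformly proper map $h\colon G\to W$ whose image has a contractibility function. Either dimension is $\infty$ if no suitable manifold exists.

**Essential cycles.** An *essential $m$-cycle* is a finite simplicial complex $\Sigma$ with a free involution $a$ such that:

* $\Sigma$ is the union of its $m$-simplices, and their sum $[\Sigma]$ is a cycle;
* some equivariant map $\varphi\colon\Sigma\to S^m$ has odd degree, that is, $\varphi_*[\Sigma]=[S^m]$.

Here $S^m$ has the antipodal involution. As in [Y], these cycles are taken in the PL category, so we may assume that $a$ is simplicial.

**Proper obstructors.** Let $Y$ be a contractible metric simplicial complex. Thus its vertices carry the edge-path metric, and its simplices have diameter at most some constant $D$. Give $Y\times Y$ the standard product triangulation and the involution that swaps the factors. Let $N_r$ be the $r$-fold iterated closed star of the diagonal, and let $Y_r$ be the closure of its complement.

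We use only that
$$d(y,y')\ge r-2D\qquad\text{for all }(y,y')\in Y_r. \tag{1}$$
To see this, choose a simplex that contains $(y,y')$ and is not contained in $N_r$, and let $(v,v')$ be one of its vertices. An edge path of length $k$ from $v$ to $v'$ puts $(v,v')$ in $N_k$, and hence puts the simplex in $N_{k+1}$. So $d(v,v')\ge r$.

The complex $Y$ is an *$m$-proper obstructor* if $m$ is the largest integer such that every $Y_r$ receives an equivariant map from some essential $m$-cycle.

The number $\operatorname{pobdim}G$ is $0$ for finite groups and $1$ for two-ended groups. Otherwise it is the supremum of $m+1$ over all $m$-proper obstructors that admit a uniformly proper map to a proper metric space quasi-isometric to $G$.

## 3. Borsuk–Ulam for contractible manifolds

Let $X$ be a Hausdorff space with a free involution, and let $\pi\colon X\to\bar X$ be the quotient double cover. Let $\tau$ send a singular simplex of $\bar X$ to the sum of its two lifts. The short exact sequence of singular chain complexes
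$$0\to S_*(\bar X)\xrightarrow{\ \tau\ }S_*(X)\xrightarrow{\ \pi\ }S_*(\bar X)\to0$$
gives the *transfer sequence*
$$H_i(X)\xrightarrow{\ \pi\ }H_i(\bar X)\xrightarrow{\ \partial\ }H_{i-1}(\bar X)\xrightarrow{\ \tau\ }H_{i-1}(X). \tag{2}$$
It is exact, and natural for equivariant maps. We write $\bar f$ for the map of quotients induced by an equivariant map $f$.

**Lemma 1.** *Let $(\Sigma,a)$ be an essential $m$-cycle, and let $W$ be a contractible manifold of dimension $n\le m$. For every continuous $F\colon\Sigma\to W$ there is a point $x$ with $F(x)=F(ax)$.*

*Proof.* This is clear if $W$ is a point, so let $n\ge1$. After attaching an open collar, we may assume that $W$ has no boundary. Let
$$C=\{(v,w)\in W\times W: v\ne w\},$$
with the involution that swaps the factors. If the conclusion fails, then $f(x)=(F(x),F(ax))$ is an equivariant map $\Sigma\to C$.

*Step 1: $H_m(\bar C)=0$.* The first projection $C\to W$ is a fibre bundle with fibre $W\setminus\{o\}$, as in [FN]. Indeed, take a chart $\mathbb R^n$ centred at any point $o$. For $|v|<1$, the homeomorphism $w\mapsto w+\max(0,1-|w|)\,v$ sends $o$ to $v$ and extends by the identity to $W$. These homeomorphisms trivialize the projection near $o$.

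Since $W$ is contractible, the bundle is trivial, and excision gives
$$H_i(C)\cong H_i(W\setminus\{o\})\cong H_{i+1}(W,W\setminus\{o\})=0\qquad(i\ge n).$$
By (2), every arrow in
$$H_{2m+1}(\bar C)\xrightarrow{\ \partial\ }H_{2m}(\bar C)\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }H_m(\bar C)$$
is therefore onto. The first group is zero, because $\bar C$ is a $2n$-manifold. So the last group is zero.

*Step 2: the contradiction.* Let $z$ be the sum of the $m$-simplices of $\bar\Sigma$. Then $\tau z=[\Sigma]$, and $z$ is a cycle because $\tau$ is injective on chains. Since $\tau\bar\varphi_*z=\varphi_*[\Sigma]\neq0$, we have $\bar\varphi_*z\ne0$.

For $X=S^m$, the map $\pi$ in (2) is zero in positive degrees, since the covering has degree two. So $\partial$ is injective in those degrees, and
$$\bar\varphi_*\partial^m z=\partial^m\bar\varphi_*z\ne0\quad\text{in }H_0(\mathbb{RP}^m)=\mathbb Z/2 .$$
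Thus $\partial^m z$ is represented by an odd number of points, and hence $\bar f_*\partial^m z\neq0$. But $\bar f_*\partial^mz=\partial^m\bar f_*z=0$ by Step 1. ∎

## 4. The first inequality

**Lemma 2.** *Let $W$ be a contractible manifold of dimension $n\le m$, equipped with a metric. Let $A\subset W$ have a contractibility function $\rho$, and let $L>0$. There is a constant $R=R(m,L,\rho)$ with the following property. For every essential $m$-cycle $(\Sigma,a)$ and every $L$-continuous function $u\colon\Sigma\to A$, some point $x$ satisfies $d(u(x),u(ax))\le R$.*

*Proof.* Put $R_0=0$ and $R_{k+1}=\rho(R_k+L)+L$. By the Lebesgue number lemma, we can subdivide $\Sigma$ so that the image under $u$ of each closed simplex has diameter at most $L$. We construct a continuous map $F\colon\Sigma\to W$ such that $d(F(x),u(x))\le R_k$ on the $k$-skeleton.

On vertices, put $F=u$. Suppose $F$ is defined on the $k$-skeleton, and let $\sigma$ be a $(k+1)$-simplex with a vertex $v$. Then $F$ maps the boundary of $\sigma$ into $B(u(v),R_k+L)$. It therefore extends to a map $\sigma\to B(u(v),\rho(R_k+L))$, and this extension is within $R_{k+1}$ of $u$.

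Lemma 1 gives a point $x$ with $F(x)=F(ax)$. So $R=2R_m$ works. ∎

**Proof that $\operatorname{pobdim}G\le\operatorname{updim}G$.** We may assume that $n=\operatorname{updim}G$ is finite. Let $h\colon G\to W^n$ and $\rho$ be as in its definition. If $G$ is finite, there is nothing to prove. If $G$ is infinite, then $W$ is not a point, so $n\ge1$. This settles the two-ended case.

Now let $Y$ be an $m$-proper obstructor, $\psi\colon Y\to T$ a uniformly proper map, and $q\colon T\to G$ a quasi-isometry. Suppose for a contradiction that $n\le m$.

The composite $\beta=hq\psi\colon Y\to h(G)$ satisfies (U), because each factor does. It is $L$-continuous for some $L$, because $hq$ is coarsely Lipschitz. Take $R=R(m,L,\rho)$ from Lemma 2. By (U) and (1), there is an $r$ such that
$$d(\beta(y),\beta(y'))>R\qquad\text{for all }(y,y')\in Y_r .$$

Choose an essential $m$-cycle $(\Sigma,a)$ with an equivariant map to $Y_r$. By equivariance, this map has the form $x\mapsto(e(x),e(ax))$ for a continuous $e\colon\Sigma\to Y$. Then $u=\beta e$ is $L$-continuous, with the same $L$, and $d(u(x),u(ax))>R$ for every $x$. This contradicts Lemma 2. Hence $n\ge m+1$. ∎

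## 5. The second inequality

**Lemma 3.** *If $G$ acts properly discontinuously on a manifold $W$, then $W$ has a $G$-invariant proper metric.*

*Proof.* Choose nonempty compact sets $K_1\subset K_2\subset\cdots$ with union $W$, such that the interior of $K_{j+1}$ contains every translate of $K_j$ that meets $K_j$. This is possible because there are only finitely many such translates.

Choose continuous functions $p_j\colon W\to[0,1]$ equal to $0$ on $K_j$ and to $1$ outside $K_{j+1}$. The sum $p=\sum_j p_j/j$ is locally finite, so it is continuous. It is proper because the harmonic series diverges.

Let $\delta_0$ be a metric on the one-point compactification of $W$, and put
$$\delta(x,y)=\delta_0(x,y)+|p(x)-p(y)|,\qquad d(x,y)=\sup_{g\in G}\delta(gx,gy).$$
Then $\delta$ is a proper metric inducing the topology of $W$. We show that $d$ is finite and continuous.

Fix a nonempty compact set $K$. For $g\in G$, let $j=j(g)$ be the least index such that $gK$ meets $K_j$. By proper discontinuity, each value of $j(g)$ occurs only finitely often. So for all but finitely many $g$ we have $j\ge2$ and $K\subset K_j$. For these $g$, the translate $gK_j$ meets $K_j$, and therefore
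$$gK\subset K_{j+1}\setminus K_{j-1}.$$
On this set every $p_i$ other than $p_{j-1}$ and $p_j$ is constant. Hence
$$\operatorname{diam}_\delta(gK)\le\operatorname{diam}_{\delta_0}(W\setminus K_{j-1})+\frac2{j-1},$$
and the right side tends to $0$ as $j\to\infty$.

Thus, for each $\varepsilon>0$, all but finitely many terms in the supremum are less than $\varepsilon$ on $K\times K$. On that set, $d$ is a uniform limit of maxima of finitely many continuous functions. So $d$ is finite and continuous.

By construction, $d$ is an invariant metric with $d\ge\delta$. Being continuous, it induces the topology of $W$. Its closed balls are closed subsets of compact $\delta$-balls, so it is proper. ∎

**Proof that $\operatorname{updim}G\le\operatorname{actdim}G$.** Let $G$ act properly discontinuously on a contractible manifold $W$, and give $W$ the metric of Lemma 3. As in [BKK], fix $o\in W$ and consider the orbit map $h(g)=go$.

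We have $d(go,g'o)=d(o,g^{-1}g'o)$. So $h$ is Lipschitz, with constant the maximum of $d(o,so)$ over the generators $s$. It is uniformly proper, because each compact ball $B(o,R)$ contains $go$ for only finitely many $g$.

The track of $B(o,t)$ under a contraction of $W$ is compact, so it lies in some ball $B(o,\rho(t))$. Since $G$ acts by isometries, $\rho$ is a contractibility function for the whole orbit. Hence $\operatorname{updim}G\le\dim W$. ∎

This completes the proof of the theorem.

## References

Numbered statements in [AMN], [BKK] and [K] refer to the arXiv versions.

[AMN] H. Abels, A. Manoussos and G. Noskov, *Proper actions and proper invariant metrics*, J. London Math. Soc. (2) 83 (2011), 619–636. arXiv:math/0702322.

[B] A. Banerjee, *Coarse cohomology of configuration space and coarse embedding*, arXiv:2401.07720.

[BKK] M. Bestvina, M. Kapovich and B. Kleiner, *Van Kampen's embedding obstruction for discrete groups*, Invent. Math. 150 (2002), 219–235. arXiv:math/0010141.

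[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[CL] F. Cohen and E. L. Lusk, *Coincidence point results for spaces with free $Z_p$-actions*, Proc. Amer. Math. Soc. 49 (1975), 245–252.

[DLS] M. W. Davis, G. Le and K. Schreve, *Action dimensions of some simple complexes of groups*, arXiv:1803.04095.

[DS] L. E. Dubins and G. Schwarz, *Equidiscontinuity of Borsuk–Ulam functions*, Pacific J. Math. 95 (1981), 51–59.

[FN] E. Fadell and L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962), 111–118.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[K] M. Kapovich, *A note on properly discontinuous actions*, arXiv:2301.05325.

[NKHU] I. Nagasaki, T. Kawakami, Y. Hara and F. Ushitaki, *The Smith homology and a generalized Borsuk–Ulam theorem*, RIMS Kôkyûroku 1670.

[S] N. Steenrod, *The Topology of Fibre Bundles*, Princeton University Press, 1951.

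[Y] S. Y. Yoon, *A lower bound to the action dimension of a group*, Algebr. Geom. Topol. 4 (2004), 273–296. arXiv:math/0405421.

[Ya] C.-T. Yang, *On theorems of Borsuk–Ulam, Kakutani–Yamabe–Yujobô and Dyson, I*, Ann. of Math. (2) 60 (1954), 262–282.
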